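\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\E}{E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cond}[1]{\smallskip\noindent\emph{#1}}

\title{Transporting relative effects to a target population with unmeasured confounding: identification and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Existing results that identify marginal effects in a target population from transportable conditional risk ratios require the control treatment to be unconfounded in that population. We study what can be learned when it is not. For bounded outcomes, we find the exact set of causal mean ratios compatible with the data under no assumption about confounding. For failure-time outcomes, with the risk ratio transportable at every follow-up time, we recover point identification under rank similarity. This condition permits arbitrarily strong selection on unmeasured prognosis, and no instrument or proxy is used. Two distinct risk curves that explain the same data must cross infinitely often, so piecewise analytic curves, for example, are always identified. With no restriction on competing curves, the risks of a regular law are identified if and only if a strict majority of the patients with the worst prognosis receive the better treatment. More generally, let $\omega$ be the odds that those patients receive it, let $\rho<1$ be the risk ratio at the start of follow-up, and put $\beta=\log\omega/\log(1/\rho)$. For discrete covariates and curves with smoothness $\alpha\ge0$ at time zero, identification holds if and only if $\alpha+\beta>0$. The shortest valid confidence intervals then have length of order $n^{-\min\{1/2,\,(\alpha+\beta)/(1+2\alpha)\}}$, apart from a logarithmic factor at $\beta=1/2$.
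\end{abstract}

\section*{INTRODUCTION}

A conditional risk ratio from a trial tells us by what factor treatment multiplies risk. To use it in another population, we also need the risk that it multiplies. Dahabreh, Robertson, and Steingrimsson \cite{drs}, building on a condition of Huitfeldt et al.\ \cite{huitfeldt}, identified marginal effects in a target population when this baseline risk can be read from the target data: either everyone receives the control treatment, or measured covariates remove confounding for it. Later work added efficient estimators \cite{wang}, other effect measures \cite{boughdiri}, and failure-time outcomes \cite{robertson}, and kept this requirement. Shook-Sa et al.\ \cite{shooksa} allow confounded routine care data, but they assume that the trial's ratio applies to the treated subpopulation and they identify the effect in that subpopulation. The requirement matters as soon as both treatments are in use and clinicians choose between them on the basis of prognosis.

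Here, we identify effects in the whole target population without it. We first drop it with nothing in its place and obtain sharp bounds, by an elementary argument in the manner of Manski \cite{manski}. Our main results concern failure times. We show that transportability of the risk ratio, together with the rank similarity condition of Chernozhukov and Hansen \cite{ch}, restores point identification. This holds for a family of confounding conditions that has the partial exchangeability condition of \cite{drs} as an endpoint. Under rank similarity and for regular laws, we then find the exact boundary of identification and the optimal rate of inference.

Rank conditions are usually paired with an instrument \cite{ch,rt} or with a second outcome \cite{ghassami}; in our results the transported ratio takes that role. Identification by iterating a map toward a fixed point appears in work on triangular instrumental variable models \cite{torgovitsky,df}. The contrast between unique solutions and solutions that depend on an arbitrary function is classical for iterative functional equations \cite{kuczma}. Rates governed by the edge of a distribution arise in other irregularly identified problems \cite{khan}.

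\section*{STUDY DESIGN, NOTATION, AND CAUSAL ESTIMANDS}

\paragraph{Study design:} We observe independent random samples of size $n_1$ from a trial ($S=1$) and $n_0$ from a target population ($S=0$). We put $n=n_0+n_1$ and, in asymptotic statements, keep $n_0/n_1$ bounded away from zero and infinity.

\paragraph{Data:} Each record contains baseline covariates $X$, a treatment $A$, and an outcome $Y$. The trial compares an experimental treatment ($A=1$) with a control ($A=0$). We write $\E_0$ for expectation given $S=0$. Statements about covariate values $x$ refer to almost every $x$ in the target population.

\paragraph{Causal estimands:} Let $Y^a$ be the potential outcome under treatment $a$. The estimands are $\theta_a=\E_0[Y^a]$, the causal mean ratio $\theta_1/\theta_0$, and the average treatment effect $\theta_1-\theta_0$. An estimand is \emph{identified} at a law $P$, within a model, if every law in the model with the same observed data distribution as $P$ gives it the same value.

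\section*{UNRESTRICTED CONFOUNDING IN THE TARGET POPULATION}

\subsection*{Identifiability conditions}

We keep five conditions from \cite{drs}, with their numbering, for $a=0,1$.

\cond{(A1) Consistency:} $Y=Y^a$ whenever $A=a$.

\cond{(A2) Exchangeability in the trial:} $\E[Y^a\mid X,S=1,A=a]=\E[Y^a\mid X,S=1]$.

\cond{(A3) Positivity in the trial:} $\Pr[A=a\mid X,S=1]>0$.

\cond{(A4) Transportability of the relative effect:} the means $\E[Y^a\mid X=x,S=s]$ are positive, and
$r(x)=\E[Y^1\mid X=x,S=s]/\E[Y^0\mid X=x,S=s]$ is the same for $s=0$ and $s=1$.

\cond{(A6) Overlap:} $\Pr[S=1\mid X=x]>0$.

\smallskip
Under these conditions the trial identifies $r$. The most general result of \cite{drs} adds positivity for the control treatment and \emph{partial exchangeability} given further covariates $W$, namely $\E_0[Y^0\mid X,W,A=0]=\E_0[Y^0\mid X,W]$. It concludes that
\begin{equation}\label{eq:old}
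\frac{\theta_1}{\theta_0}=\frac{\E_0[r(X)m(X)]}{\E_0[m(X)]},\qquad m(X)=\E_0\big[\E_0[Y\mid X,W,A=0]\,\big|\,X\big].
\end{equation}

\subsection*{Identification without exchangeability}

Suppose that the outcome has range $\{0,1\}$ or $[0,1]$. Any treatments may be in use in the target population. Put $\pi_a(x)=\Pr[A=a\mid X=x,S=0]$, $g_a(x)=\E_0[Y1(A=a)\mid X=x]$, and
\[
\underline m=\max\{g_0,\ g_1/r\},\qquad \overline m=\min\{g_0+1-\pi_0,\ (g_1+1-\pi_1)/r\}.
\]

\begin{theorem}\label{thm:bounds}
Assume (A1)--(A4) and (A6), and suppose that $\underline m>0$. The functions $\E_0[Y^0\mid X=x]$ compatible with the data are exactly the measurable functions between $\underline m$ and $\overline m$. The compatible values of $\theta_1/\theta_0$ form the interval $[c_-,c_+]$, where $c_-$ and $c_+$ are the unique solutions of
\[
\E_0\big[(r-c_-)_+\underline m-(c_--r)_+\overline m\big]=0,\qquad
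\E_0\big[(r-c_+)_+\overline m-(c_+-r)_+\underline m\big]=0 .
\]
The ratio is identified if and only if $r=\E_0[r\underline m]/\E_0[\underline m]$ almost surely on $\{\underline m<\overline m\}$.
\end{theorem}

All proofs are in the Appendix. If everyone in the target population receives the control, then $\underline m=\overline m=\E_0[Y\mid X]$, and we recover the first identification result of \cite{drs}. When $\underline m<\overline m$, the baseline risk is not identified and some further condition is needed.

\section*{RANK SIMILARITY IN THE TARGET POPULATION}

Now let $T$ be a failure time observed up to the end of follow-up $\tau$, and let $Y=1(T\le\tau)$. Suppose that $A\in\{0,1\}$ in the target population. Suppressing $x$, define
\begin{align*}
F_a(t)&=\Pr[T^a\le t\mid X=x,S=0],\\
G_a(t)&=\Pr[T\le t,\,A=a\mid X=x,S=0],\\
H_a(t)&=\Pr[T\le t\mid X=x,S=1,A=a].
\end{align*}
The curves $G_a$ and $H_a$ are observable. We want $\theta_a=\E_0[F_a(\tau\mid X)]$.

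\subsection*{Identifiability conditions}

\cond{(D1) Transportability throughout follow-up:} conditions (A1)--(A4) and (A6) hold for the outcome $1(T\le t)$, for each $t\in(0,\tau]$. Thus $F_1(t)=r(t)F_0(t)$, where $r=H_1/H_0$.

\cond{(D2) Rank similarity:} each $F_a$ is continuous and strictly increasing on $[0,\tau]$, with $F_a(0)=0$. Given $X=x$ and $S=0$, there are uniform ranks $U_0,U_1$ such that $T^a\le t$ exactly when $U_a\le F_a(t)$, for $t\le\tau$, and $U_0$ and $U_1$ have the same conditional distribution given $A$.

\cond{(D3) Positivity:} $p(u)=\Pr[A=1\mid U_1=u,X=x,S=0]$ lies in $(0,1)$ for almost every $u$.

\paragraph{Reasoning about the identifiability conditions:} Condition (D1) is the continuous-time form of the condition used in \cite{robertson}. Condition (D2) holds when both potential failure times are independent of treatment given $X$. It also holds under rank preservation, $U_0=U_1$, however treatment is chosen. Small ranks correspond to early failure, so $p(u)$ for small $u$ is the chance that a patient with a very poor prognosis is treated. The function $p$ is unknown and may vary as strongly as (D3) allows.

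Let $\Pi_a(u)=\Pr[U_a\le u,\,A=a\mid X=x,S=0]$. By (D2),
\begin{equation}\label{eq:rank}
G_a=\Pi_a\circ F_a,\qquad \Pi_0(u)+\Pi_1(u)=u,\qquad \Pi_1'=p .
\end{equation}
In particular,
\begin{equation}\label{eq:level}
F_0(t')=F_1(t)=u\quad\Longrightarrow\quad G_0(t')+G_1(t)=u .
\end{equation}

\subsection*{Identification under rank similarity}

\begin{theorem}\label{thm:id}
Assume (D1)--(D3) and fix $x$.
\begin{enumerate}
\item[(a)] Let $\wt F_0,\wt F_1$ come from another law that satisfies (D1)--(D3) and has the same observed data distribution. Either $\wt F_a=F_a$ on $[0,\tau]$ for $a=0,1$, or there is an infinite decreasing sequence of times along which $\wt F_0-F_0$ is nonzero and alternates in sign.
\item[(b)] If $r(t)=1$, then $F_0(t)=F_1(t)=G_0(t)+G_1(t)$. Otherwise, label the treatments so that $r(t)<1$, and let $t_*$ be the last time before $t$ at which $r=1$, or $t_*=0$ if there is none. Suppose that $p\ge c>1/2$ almost everywhere on some interval with left endpoint $F_0(t_*)$. Then $F_0(t)$ is the only $u_0>0$ for which the recursion
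\begin{equation}\label{eq:rec}
u_{k+1}=r(t_k)\,u_k,\qquad G_0(t_{k+1})=u_{k+1}-G_1(t_k),\qquad k=0,1,\dots,
\end{equation}
has an infinite solution with $t=t_0>t_1>\dots>t_*$. In particular, $F_0(t)$ and $F_1(t)$ are identified.
\end{enumerate}
\end{theorem}

Part (a) needs no condition on selection beyond (D3). It identifies the risks, their ratio, and their difference whenever $F_0$ is assumed to lie in a class in which the difference of two members changes sign only finitely often. One such class consists of the curves with finitely many pieces, each analytic on a closed interval. It includes all piecewise exponential and spline hazard models, with any number of unknown knots.

Part (b) needs no restriction on the curves. Recursion \eqref{eq:rec} involves only observable quantities, and its distinguished starting value at $t=\tau$ replaces $m(x)$ in \eqref{eq:old}. When the curves do not meet after time zero, the hypothesis says that a majority of the patients with the worst prognosis receive the better treatment. It is required of the true law only, and not of competing laws.

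\paragraph{Relationship with partial exchangeability:} The proof uses the confounding condition only through \eqref{eq:rank}, which allows a more general statement. Assuming positivity given $(X,W)$, define the standardized rank distributions and risks
\begin{align*}
D_a(u)&=\E_0\big[\Pr[U_a\le u\mid X,W,S=0,A=a]\,\big|\,X=x\big],\\
M_a(t)&=\E_0\big[\Pr[T\le t\mid X,W,S=0,A=a]\,\big|\,X=x\big]=D_a(F_a(t)).
\end{align*}
In place of rank similarity, suppose that $\lambda D_0(u)+(1-\lambda)D_1(u)=u$ for a known or identified $\lambda=\lambda(x)$. At $\lambda=1$ this is partial exchangeability on the rank scale; it gives $F_0=M_0$ and formula \eqref{eq:old}. For every $\lambda\in(0,1)$, Theorem~\ref{thm:id} holds with $(G_0,G_1)=(\lambda M_0,(1-\lambda)M_1)$, $(\Pi_0,\Pi_1)=(\lambda D_0,(1-\lambda)D_1)$, and $p=\Pi_1'$. Rank similarity gives the case $\lambda=\pi_0(x)$ with $W$ empty.

\paragraph{Other effect measures and more treatments:} The proof of part (a) uses (D1) only to show that $\wt F_a(t)-F_a(t)$ has the same sign for all $a$. It therefore also applies when the risk difference or the odds ratio is transportable. It applies as well to any finite number of treatments, all evaluated in the trial, with rank similarity and positivity across them.

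\section*{ESTIMATION \& INFERENCE}

We now show that the majority condition is sharp, and determine how precisely the effects can be learned. In this section, $X$ takes values in a finite set $\cX$, and every value has positive probability in the target population under the true law.

\paragraph{Models:} Let $\cM$ be the set of all laws satisfying (D1)--(D3). For $\alpha>0$, let $\cM_\alpha(L)$ contain those laws in $\cM$ for which, in each stratum and for each $a$, some polynomial $q$ of degree less than $\alpha$ satisfies
\begin{equation}\label{eq:smooth}
\big|\log\{F_a(t)/t\}-q(t)\big|\le Lt^\alpha,\qquad 0<t\le\tau .
\end{equation}
This is smoothness at the single time $t=0$. We set $\cM_0(L)=\cM$, so $\alpha=0$ means no restriction.

We evaluate procedures at regular laws. A stratum is \emph{regular} if, after relabeling the treatments in it if necessary, the following hold.

\cond{(R1)} $F_0(\tau)<1$. The map $h=F_1\circ F_0^{-1}$ has a positive Lipschitz derivative on $[0,F_0(\tau)]$, with $h(u)<u$ for $u>0$ and $\rho=h'(0)<1$.

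\cond{(R2)} $p$ is Lipschitz on $[0,1]$, with values in $(0,1)$.

\cond{(R3)} $H_0/F_0$ is bounded away from zero on $(0,\tau]$.

\smallskip
Proportional hazards with hazard ratio $\rho<1$ and $F_0(\tau)<1$ satisfies (R1). In a regular stratum, put
\[
\omega=\frac{p(0)}{1-p(0)},\qquad \beta(x)=\frac{\log\omega}{\log(1/\rho)} .
\]
Both ingredients are observable, because $r(t)\to\rho$ and $G_1(t)/\{r(t)G_0(t)\}\to\omega$ as $t\downarrow0$.

\paragraph{Estimation:} We retain every law that fits the data within a weighted band. For each of the $4|\cX|$ cells $(s,x,a)$, let $R(t)=\Pr[X=x,A=a,T\le t\mid S=s]$ for $t\le\tau$, let $R(\infty)=\Pr[X=x,A=a\mid S=s]$, and let $\widehat R$ be the empirical version. Define
\[
\delta=n^{-1/(1+2\alpha)},\qquad \bar v=\max(v,\delta),\qquad
b_n(v)=\sqrt{\bar v/n}\,\Big(1+\log\min\{1/\bar v,\ \bar v/\delta\}\Big).
\]
Let $\Gamma_N$ be the empirical distribution function of $N$ independent uniform variables. Let $\kappa_n$ be the larger, over $N\in\{n_0,n_1\}$, of the $1-0.05/(4|\cX|)$ quantiles of $\sup_{0\le v\le1}|\Gamma_N(v)-v|/b_n(v)$. Retain a law $\wt P\in\cM_\alpha(L)$ if
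\begin{equation}\label{eq:band}
|\widehat R(t)-\wt R(t)|\le\kappa_n\, b_n(\wt R(t))\quad\text{for all cells and all }t\in[0,\tau]\cup\{\infty\}.
\end{equation}
For an estimand $\theta$, let $\mathcal C_n$ be the smallest interval containing its values at all retained laws. The construction does not use $\omega$, $\rho$, or $\beta$.

\paragraph{Inference:} Call an interval \emph{valid} if it covers $\theta$ with probability at least $0.95$ under every law in $\cM_\alpha(L)$.

\begin{theorem}\label{thm:rate}
Let $\alpha\ge0$, and let $P\in\cM_\alpha(L')$ for some $L'<L$, with all strata regular. Put $\beta=\min_x\beta(x)$. Let $\theta$ be $\theta_0$, $\theta_1$, $\theta_1-\theta_0$, or $\theta_1/\theta_0$. For the ratio, suppose that it differs from the conditional risk ratio at $\tau$ in some stratum attaining the minimum.
\begin{enumerate}
\item[(a)] The estimand $\theta$ is identified at $P$ within $\cM_\alpha(L)$ if and only if $\alpha+\beta>0$.
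\item[(b)] The interval $\mathcal C_n$ is valid for every $n$. If $\alpha+\beta>0$ and $\beta\ne1/2$, its length is $O_P(\ell_n)$, where
\[
\ell_n=\begin{cases} n^{-1/2}, & \beta>1/2,\\ n^{-(\alpha+\beta)/(1+2\alpha)}, & -\alpha<\beta<1/2.\end{cases}
\]
There is $c>0$ such that, for large $n$, every valid interval has length at least $c\ell_n$ with $P$-probability at least $1/2$.
\item[(c)] If $\beta=1/2$, the upper bound holds with $n^{-1/2}(\log n)^2$ and the lower bound holds with $n^{-1/2}(\log n)^{1/2}$.
\end{enumerate}
\end{theorem}

Thus there are two thresholds. With unrestricted curves, identification holds exactly when $\omega>1$ in every stratum. For every $\alpha$, root-$n$ inference is possible exactly when $\omega>\rho^{-1/2}$ in every stratum. If $\rho=0.8$, for example, these conditions require $p(0)$ to exceed $0.5$ and about $0.528$, respectively. The lower bounds hold at each regular law, and not only in the worst case.

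Informally, each step of \eqref{eq:rec} shrinks time by the factor $\rho$ and multiplies a relative error in the starting value by $-\omega$. A wrong starting value is eventually exposed when $\omega>1$. The data used at step $k$ have relative sampling error about $(n\rho^k)^{-1/2}$, and they contribute $n^{-1/2}(\omega\sqrt\rho)^{-k}$ to the error at $\tau$. These contributions are summable when $\omega\sqrt\rho>1$.

\section*{DISCUSSION}

A transportable risk ratio can do more than rescale a known baseline risk. When it holds throughout follow-up and ranks are similar, it can also correct for unmeasured confounding in the target population. Whether it does so, and how precisely, depends on how the patients with the worst prognosis are treated.

Rank similarity is a substantive assumption. It permits treatment choice based on prognosis, but it can fail when the choice is based on anticipated individual benefit. Theorem~\ref{thm:bounds} describes what remains for a single outcome when neither it nor partial exchangeability is credible.

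Theorem~\ref{thm:id} allows arbitrary covariates and crossing curves. It also allows censoring that is independent of $T$ given $(X,S,A)$ and leaves positive probability of follow-up to $\tau$, since $G_a$ and $H_a$ then remain identified. Theorem~\ref{thm:rate} is narrower: it assumes finitely many strata, censoring only at $\tau$, and a regular true law. We have not determined the power of the logarithm at $\beta=1/2$. The interval $\mathcal C_n$ is defined by optimization over an infinite-dimensional model, and we have not studied its computation.

\section*{APPENDIX}

\subsection*{A. Proof of Theorem \ref{thm:bounds}}

Let $m_a(x)=\E_0[Y^a\mid X=x]$. By consistency, $g_a\le m_a\le g_a+1-\pi_a$. Since $m_1=rm_0$, we get $\underline m\le m_0\le\overline m$.

Conversely, take any measurable $m$ in this range, and put $m_0=m$ and $m_1=rm$. Leave the trial and the observed target data unchanged. In the target population, set $Y^a=Y$ when $A=a$. When $A\ne a$, draw $Y^a$ from a Bernoulli distribution with mean $(m_a-g_a)/(1-\pi_a)\in[0,1]$. This law satisfies all the conditions and has conditional means $m_0,m_1$.

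The ratio $\E_0[rm]/\E_0[m]$ is at most $c$ exactly when $\E_0[(r-c)m]\le0$. The maximum of the last expectation over $m$ is $\E_0[(r-c)_+\overline m-(c-r)_+\underline m]$. It is attained, and it is continuous in $c$ and decreases at rate at least $\E_0[\underline m]>0$. Its root $c_+$ is therefore the largest ratio. The argument for $c_-$ is symmetric, and convex combinations of the two optimizers give all intermediate values.

Finally, the ratio equals $c$ for every $m$ exactly when $\E_0[(r-c)\underline m]=0$ and $(r-c)(\overline m-\underline m)=0$ almost surely. \qed

\subsection*{B. Proof of Theorem \ref{thm:id}}

By (D3), both functions $\Pi_a$ are strictly increasing.

\paragraph{Part (a):} The two laws have the same $r$, so $\wt F_a(t)-F_a(t)$ has the same sign for all $a$. Suppose that this sign is nonzero at $t$. Choose $b$ to minimize $\wt F_b(t)$, and put $u=\wt F_b(t)>0$. For each $a$ there is $s_a\in(0,t]$ with $\wt F_a(s_a)=u$, and $s_b=t$. Applying \eqref{eq:rank} to both laws gives
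\[
\sum_a\Pi_a(F_a(s_a))=\sum_aG_a(s_a)=\sum_a\wt\Pi_a(u)=u=\sum_a\Pi_a(u).
\]
Since $F_b(s_b)\ne u$, there is some $a$ for which $F_a(s_a)-u$ has the opposite strict sign to $F_b(s_b)-u$. The signs agree across treatments at time $t$, so $s_a<t$. We have found an earlier positive time with the opposite sign, and we can repeat the argument indefinitely.

\paragraph{Part (b):} The claim for $r(t)=1$ is \eqref{eq:level} with $t'=t$. Otherwise $r$, which is continuous, is less than one on $(t_*,t]$. We also have
\[
u_*:=F_0(t_*)=F_1(t_*)=G_0(t_*)+G_1(t_*).
\]
For existence, define $t_{k+1}\in(t_*,t_k)$ by $F_0(t_{k+1})=F_1(t_k)$, and put $u_k=F_0(t_k)$. By \eqref{eq:level}, this solves \eqref{eq:rec}. The same construction works for every law satisfying (D1)--(D2) with the same observed data. It therefore remains only to prove uniqueness.

Take any infinite solution, and let $t_\infty=\lim t_k$. If $t_\infty>t_*$, then $r(t_k)\to r(t_\infty)<1$ and $u_k\to0$, contradicting $u_{k+1}\ge G_1(t_\infty)>0$. Hence $t_k\downarrow t_*$. The numbers $u_{k+1}=G_0(t_{k+1})+G_1(t_k)$, $F_0(t_{k+1})$, and $F_1(t_k)$ all decrease to $u_*$.

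Put $z_k=F_0(t_k)/u_k-1=F_1(t_k)/u_{k+1}-1$. Writing $u=u_{k+1}$, equations \eqref{eq:rank} and \eqref{eq:rec} give
\begin{equation}\label{eq:alt}
\int_u^{u(1+z_{k+1})}\{1-p(v)\}\,dv+\int_u^{u(1+z_k)}p(v)\,dv=0 .
\end{equation}
For large $k$, we have $p\ge c$ on both ranges of integration, so $|z_{k+1}|\ge\{c/(1-c)\}|z_k|$.

On the other hand, $(z_k)$ is bounded. If $u_*>0$, then $0<1+z_k\le1/u_*$. If $u_*=0$, then $0<1+z_k\le F_1(t_k)/G_1(t_k)\le1/c$ for large $k$. Since $c/(1-c)>1$, it follows that $z_k=0$ for all large $k$. By \eqref{eq:alt} and (D3), $z_{k+1}=0$ implies $z_k=0$. Thus $z_0=0$, that is, $u_0=F_0(t)$. \qed

\subsection*{C. Upper bounds in Theorem \ref{thm:rate}}

In Appendices C and D, we fix a stratum, label the treatments as in (R1), and write $\beta$ for $\beta(x)$, so that $\omega=\rho^{-\beta}$. We measure time by the true $F_0$. Then
\[
F_0(t)=t,\qquad F_1=h,\qquad G_0=\Pi_0,\qquad G_1=\Pi_1\circ h,
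\]
and we still write $\tau<1$ for the end of follow-up. When $\alpha>0$, this time scale is within constant factors of the original one, by \eqref{eq:smooth}.

The symbols $c$, $C$, $O(\cdot)$, and $\asymp$ involve positive constants that do not depend on $n$, on the step $k$, or on the competing law. Regularity gives $G_a(t)\asymp t$, $H_a(t)\ge ct$, $c\le p\le1-c$, $c\le r\le1-c$, and $r(t)=\rho+O(t)$. Probabilities are outer or inner probabilities where necessary.

\paragraph{Step 1: The bands.} In each cell, the process $\widehat R$ has the law of $\Gamma_{n_s}\circ R$. A union bound shows that the true law is retained with probability at least $0.95$. This proves validity.

Put $e(v)=b_n(v)/v$. The definition of $b_n$ gives
\begin{equation}\label{eq:b}
\frac{b_n(v)}{b_n(v')}\le\Big(\frac{\bar v}{\bar v'}\Big)^{1/2}\Big(1+\Big|\log\frac{\bar v}{\bar v'}\Big|\Big),\qquad
e(v)\le\delta^\alpha\Big(\frac\delta v\Big)^{1/2}\Big(1+\log\frac v\delta\Big)\quad(v\ge\delta).
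\end{equation}
The process $(\Gamma_N(v)-v)/(1-v)$ is a martingale. Doob's inequality, applied to each half of $[0,1]$ by symmetry when $i=0$, gives
\[
\E\sup_{v\le2^{-i}}(\Gamma_N(v)-v)^2\le C2^{-i}/N.
\]
Let $J=\lfloor\log_2(1/\delta)\rfloor$. On $(2^{-i-1},2^{-i}]$ for $i<J$, and on $[0,2^{-J}]$ for $i=J$, we have $b_n\ge c(2^{-i}/n)^{1/2}(1+\min\{i,J-i\})$. Markov's inequality and summation over $i$ give
\[
\Pr\Big[\sup_v|\Gamma_{n_s}(v)-v|/b_n(v)>\kappa\Big]\le C/\kappa^2 .
\]
Hence $\kappa_n$ is bounded. Moreover, with probability as close to one as we wish, $P$ satisfies \eqref{eq:band} with a large constant in place of $\kappa_n$. We work on that event, take $n$ large, and let $\wt P$ be any retained law.

We have $|\wt R-R|\le C\{b_n(\wt R)+b_n(R)\}$. Where $\wt R>2R$, this implies $\wt R\le Cb_n(\wt R)$, and so $\wt R\le C\delta$ by \eqref{eq:b}. In either case $b_n(\wt R)\le Cb_n(R)$, and therefore $|\wt R-R|\le Cb_n(R)$.

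In particular, the cell probabilities of $\wt P$ and $P$ differ by $O(n^{-1/2})$. Dividing by them and using \eqref{eq:b}, we obtain, for a large constant $\Lambda$,
\begin{equation}\label{eq:close}
|\wt G_a(t)-G_a(t)|\le Cb_n(t)\quad(0\le t\le\tau),\qquad
\frac{\wt r(t)}{r(t)}=1+O(e(t))\quad(\Lambda\delta\le t\le\tau).
\end{equation}
By enlarging $\Lambda$, we can ensure that $\wt G_0(t)\ge ct$ and $c\le\wt r(t)\le\bar r$ on $[\Lambda\delta,\tau]$, for a constant $\bar r<1$.

\paragraph{Step 2: The recursion of the competing law.} For $t\in[\Lambda\delta,\tau]$, choose $t'<t$ with $\wt F_0(t')=\wt F_1(t)$. Equation \eqref{eq:level} for $\wt P$ gives $\wt F_1(t)=\wt G_0(t')+\wt G_1(t)\le Ct$. Since also $\wt F_0\ge\wt G_0$, we have $\wt F_0(t)\asymp t$ on this range.

Define $t_0=\tau$, $u_k=\wt F_0(t_k)$, and $\wt F_0(t_{k+1})=\wt F_1(t_k)$. Let $K$ be the last index with $t_K\ge\Lambda\delta$; it exists because $u_{k+1}\le\bar ru_k$ up to that point. For $k\le K$ we have $t_k\asymp u_k$. Also $t_K\asymp\delta$, because $cu_K\le u_{K+1}\le\wt F_0(\Lambda\delta)$. Consequently,
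\[
c\,\bar r^{\,-(K-k)}\delta\le t_k\le C\bar r^{\,k},\qquad\text{and so}\qquad \sum_{k\le K}\{t_k+e(t_k)\}\le C .
\]
Since $\log(u_{k+1}/u_k)=\log\wt r(t_k)=\log\rho+O(t_k+e(t_k))$, it follows that
\begin{equation}\label{eq:scale}
t_k\asymp\rho^k,\qquad \rho^K\asymp\delta,\qquad e(t_k)\le Cn^{-1/2}\rho^{-k/2}(1+\min\{k,K-k\}).
\end{equation}

Put $z_k=t_k/u_k-1$, which is bounded for $k\le K$. For $k<K$, equations \eqref{eq:level} and \eqref{eq:close} give
\[
\Pi_0(t_{k+1})+\Pi_1(h(t_k))=u_{k+1}+O(b_n(t_k)).
\]
Here $t_{k+1}=u_{k+1}(1+z_{k+1})$ and $h(t_k)=u_{k+1}\{1+z_k+O(e(t_k))\}$. Subtract the identity $\Pi_0(u_{k+1})+\Pi_1(u_{k+1})=u_{k+1}$ and divide by $u_{k+1}\asymp t_k$. The mean value theorem gives
\begin{equation}\label{eq:approx}
(1-p_k')z_{k+1}+p_k''z_k=O(e(t_k)),
\end{equation}
where $p_k',p_k''\in[c,1-c]$ both equal $p(0)+O(t_k)$. Hence $|z_k|\le\omega^{-1}(1+Ct_k)|z_{k+1}|+Ce(t_k)$. As $\sum t_k\le C$, for every $j\le K$,
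\begin{equation}\label{eq:iter}
|z_0|\le C\omega^{-j}|z_j|+C\sum_{k<j}\omega^{-k}e(t_k).
\end{equation}

\paragraph{Step 3: Smoothness.} Let $d=\lceil\alpha\rceil$. We claim that $|z_j|\le C\delta^\alpha$ for some $j\in\{K-d,\dots,K\}$. For $\alpha=0$ this is just boundedness.

For $\alpha>0$, suppose that all $d+1$ of these values exceed $B\delta^\alpha$ in absolute value. At these indices $t_j\asymp\delta$ and $e(t_j)\le C\delta^\alpha$. If $B$ is large, \eqref{eq:approx} forces the $z_j$ to alternate in sign. By \eqref{eq:smooth} for both laws,
\[
\log(1+z_j)=\log F_0(t_j)-\log\wt F_0(t_j)
\]
is within $C\delta^\alpha$ of a polynomial of degree at most $d-1$ in the original time. Also $|\log(1+z_j)|\ge c|z_j|$. For large $B$, that polynomial takes strictly alternating signs at $d+1$ points. This is impossible, which proves the claim.

\paragraph{Step 4: Summation.} Combining the claim with \eqref{eq:scale} and \eqref{eq:iter},
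\[
|z_0|\le C\delta^{\alpha+\beta}+Cn^{-1/2}\sum_{k<K}\rho^{(\beta-1/2)k}(1+\min\{k,K-k\}).
\]
The sum is $O(1)$ if $\beta>1/2$, $O((\log n)^2)$ if $\beta=1/2$, and $O(\delta^{\beta-1/2})$ if $\beta<1/2$. Since $n^{-1/2}=\delta^{\alpha+1/2}$, the bound on $|z_0|$ has the order stated in the theorem for this stratum.

Now $|\wt F_0(\tau)-F_0(\tau)|\le|z_0|$, while $\wt r(\tau)$ and the stratum probabilities are within $O(n^{-1/2})$ of their true values. Summing over strata proves the upper bounds for the risks and their difference. The ratio follows because the risks of all retained laws are bounded away from zero.

Finally, suppose that $\alpha+\beta(x)>0$ in every stratum. A law in $\cM_\alpha(L)$ with the same observed data distribution as $P$ is retained whenever $P$ is. The length of $\mathcal C_n$ tends to zero in probability, so the two laws give the same value to $\theta$. This proves the ``if'' direction of part (a).

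\subsection*{D. Lower bounds in Theorem \ref{thm:rate}}

One construction gives all the negative results. Write $\chi^2$ for the chi-squared divergence of $\wt P$ from $P$ for one observation from the target population.

\begin{lemma}\label{lem:pert}
There are constants $c_0,C>0$ with the following property. Let $1=\sigma_0\ge\sigma_1\ge\dots\ge0$ and $\varepsilon>0$ satisfy $\varepsilon\sup_k\sigma_k\rho^{-(\alpha+\beta)k}\le c_0$. Then there is $\wt P\in\cM_\alpha(L)$, differing from $P$ only within the given stratum of the target population, such that
\[
\wt F_a(\tau)=\frac{F_a(\tau)}{1+\varepsilon}\quad(a=0,1),\qquad
\chi^2\le C\varepsilon^2\sum_{k\ge0}\rho^{(1-2\beta)k}(\sigma_k-\sigma_{k+1})^2 .
\]
\end{lemma}

\begin{proof}
Extend $h$ linearly a little beyond $\tau$, and put $r(t)=h(t)/t$ there. Choose a closed interval $I_0\subset(0,1)$ centered at $\tau$, so short that $h(I_0)$ lies strictly to its left. Let $I_{k+1}=h(I_k)$. These intervals are disjoint, and the points of $I_k$ are of order $\rho^k$, because $r\le1-c$ and $r(t)=\rho+O(t)$.

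We construct a function $z$ on $[0,1]$ that is $C^1$ on each $I_k$ and vanishes outside their interiors. Put
\[
Q(u)=u\{1+z(u)\},\qquad N_k=\sup_{u\in I_k}\{|z(u)|+|uz'(u)|\}.
\]
On $I_0$, let $z$ be $\varepsilon$ times a fixed smooth function that equals one near $\tau$ and zero at the endpoints. Then $N_0\le C\varepsilon$.

\emph{The inductive step.} Suppose that $z$ is defined on $I_k$ and that $N_k\le c_1$, where $c_1$ is a sufficiently small constant. Then $Q$ is an increasing bijection of $I_k$. For $u\in I_k$, put $t=Q(u)$ and $w=r(t)u$. The elasticity $\eta(t)=th'(t)/h(t)$ is bounded away from zero and equals $1+O(t)$. Hence
\[
\frac{d\log w}{d\log u}=1+\{\eta(t)-1\}\{1+O(N_k)\}
\]
is bounded away from zero and equals $1+O(\rho^k)$. At the endpoints $w=h(u)$, so $u\mapsto w$ is an increasing $C^1$ bijection from $I_k$ to $I_{k+1}$.

Regard $\zeta=z(u)$ as a function of $w$, and note that $h(t)=w(1+\zeta)$. Define $y=y(w)$ by
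\begin{equation}\label{eq:y}
\Pi_0(w(1+y))+\Pi_1(w(1+\zeta))=w .
\end{equation}
Since $c\le p\le1-c$, there is a unique solution, with $|y|\le C|\zeta|$. It is $C^1$ and vanishes at the endpoints. The mean value theorem gives
\begin{equation}\label{eq:mv}
(1-p')y+p''\zeta=0,
\end{equation}
where $p',p''\in[c,1-c]$ both equal $p(0)+O(\rho^k)$.

Let a dot denote $d/d\log w$, and put $p_y=p(w(1+y))$ and $p_\zeta=p(w(1+\zeta))$. Differentiating \eqref{eq:y} gives
\[
(1-p_y)\dot y+p_\zeta\dot\zeta=(p_y-p_\zeta)-\{(1-p_y)y+p_\zeta\zeta\}.
\]
The right side is $O(\rho^k|\zeta|)$, by the Lipschitz property of $p$ and by \eqref{eq:mv}. Also $|\dot\zeta|\le(1+C\rho^k)|uz'(u)|$. Therefore
\begin{equation}\label{eq:growth}
\sup_{I_{k+1}}(|y|+|\dot y|)\le\omega(1+C\rho^k)N_k .
\end{equation}
Set $z=q_ky$ on $I_{k+1}$, where $q_k=\sigma_{k+1}/\sigma_k$ and $0/0=0$. Since $\prod_k(1+C\rho^k)$ is finite, induction gives
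\begin{equation}\label{eq:N}
N_k\le C\varepsilon\sigma_k\omega^k\le Cc_0\rho^{\alpha k}.
\end{equation}
For small $c_0$ this is at most $c_1$, so the construction continues for all $k$.

\emph{The new law.} Put $\wt F_0=Q^{-1}$ and $\wt F_1=r\wt F_0$ on $[0,\tau]$. Both are continuous and strictly increasing; for $\wt F_1$ this is the monotonicity of $u\mapsto w$. Extend them to distribution functions in any way beyond $\tau$. For small $c_0$, we have $\wt F_a(\tau)=F_a(\tau)/(1+\varepsilon)$.

Put $\wt\Pi_0=\Pi_0\circ Q$ and $\wt\Pi_1(u)=u-\wt\Pi_0(u)$. Their derivatives lie in $(0,1)$ almost everywhere, since $|Q'-1|\le c_1$. Draw a uniform $U$, set $T^a=\wt F_a^{-1}(U)$, and let $A=1$ with probability $\wt\Pi_1'(U)$. This law satisfies (D1)--(D3), with $U_0=U_1=U$.

On $I_k$, \eqref{eq:N} gives $|\log\wt F_a-\log F_a|\le Cc_0t^\alpha$, and elsewhere the curves are unchanged. For small $c_0$, the new law therefore belongs to $\cM_\alpha(L)$.

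\emph{The observed data.} We have $\wt G_0=G_0$ and $\wt\Pi_a(1)=\Pi_a(1)$. If $t\le\tau$ is outside every $I_k$, then so is $h(t)$, and $\wt G_1(t)=G_1(t)$. If $t\in I_k\cap[0,\tau]$, then $\wt F_1(t)=w$, and \eqref{eq:y} gives
\[
\wt G_1(t)-G_1(t)=\Pi_0(w(1+y))-\Pi_0(w(1+q_ky)).
\]
Because $p$ is Lipschitz and $dw/dt$ is bounded, this difference and its derivative in $t$ are $O((1-q_k)(|y|+|\dot y|))$. By \eqref{eq:growth} and \eqref{eq:N}, this is $O(\varepsilon\omega^k(\sigma_k-\sigma_{k+1}))$.

The density $G_1'$ is bounded away from zero, and $I_k$ has length $O(\rho^k)$. So $I_k$ contributes at most $C\varepsilon^2(\rho\omega^2)^k(\sigma_k-\sigma_{k+1})^2$ to $\chi^2$. The only other change is to the positive probability of being treated and surviving past $\tau$. That change is $O(\varepsilon(\sigma_0-\sigma_1))$, and its contribution is absorbed in the term $k=0$. Finally, $\rho\omega^2=\rho^{1-2\beta}$.
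\end{proof}

Apply the lemma in a stratum attaining the minimum of $\beta(x)$. For the ratio, choose the stratum specified in the theorem. Both risks in that stratum are divided by $1+\varepsilon$, and $r(\tau)\ne1$, so $\theta$ changes by at least $c\varepsilon$.

If $\alpha+\beta\le0$, take $\sigma_k=1$ for all $k$ and $\varepsilon=c_0$. Then $\chi^2=0$, so $\theta$ is not identified. This completes part (a).

Otherwise, make the following choices, where $c'>0$ is a small constant.
\begin{itemize}
\item If $\beta>1/2$, take $\sigma_k=1(k=0)$ and $\varepsilon=c'n^{-1/2}$.
\item If $-\alpha<\beta<1/2$, choose $K$ with $\rho^K\asymp\delta$. Take $\sigma_k=1(k\le K)$ and $\varepsilon=c'\delta^{\alpha+\beta}$.
\item If $\beta=1/2$, choose $K\asymp\log n$ with $\rho^{-(\alpha+1/2)K}\le n^{1/4}$. Take $\sigma_k=(1-k/K)_+$ and $\varepsilon=c'\sqrt{K/n}$.
\end{itemize}
In each case the hypothesis of the lemma holds for large $n$, and $\chi^2\le Cc'^2/n$. The total variation distance between the laws of the full samples is at most $\frac12\{(1+\chi^2)^{n_0}-1\}^{1/2}$, which is below $0.4$ for small $c'$. By the usual two-point argument, any valid interval contains both $\theta(P)$ and $\theta(\wt P)$ with $P$-probability at least $1-0.05-0.05-0.4=1/2$. On that event its length is at least $c\varepsilon$. This proves the lower bounds in parts (b) and (c). \qed

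\end{document}
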